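\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\LIM}{LIM}

\title{Crossings, reflections and the self-similar $p$-energy\\ on the Sierpi\'nski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murugan and Shimizu proved that the planar Sierpi\'nski carpet carries a regular
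$(1,p)$-Sobolev space and a self-similar $p$-energy for every $p\in(1,\infty)$.
We give a short, self-contained proof of their theorem. The discrete Poincar\'e
inequality comes from the fact that a horizontal and a vertical crossing of a square
must meet. The density of continuous functions comes from Mazur's lemma and a
comparison with bilinear interpolation. The energy is a Banach limit of explicit
functionals that compare a function with its mirror images. We use no Loewner
estimate, Harnack inequality, flow or $\Gamma$-limit.

\medskip\noindent
\emph{Keywords: Sierpi\'nski carpet, Sobolev space, $p$-energy, Poincar\'e inequality}
\end{abstract}

\section{Introduction and main result}

This paper gives an elementary construction, on the Sierpi\'nski carpet, of the
counterparts of the space $W^{1,p}$ and the energy $\int\abs{\nabla f}^p$. As in the
work of Kusuoka and Zhou \cite{KZ92} for $p=2$, the space is defined by averaging a
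function over small cells and rescaling the graph energy of the averages.

Let $S=\{0,1,2\}^2\setminus\{(1,1)\}$ and $F_i(z)=(z+i)/3$ for $i\in S$. The carpet
$K\subset[0,1]^2$ is the attractor of these eight maps, and $m$ is its self-similar
probability measure with equal weights. For $w\in V_n:=S^n$ put
$F_w=F_{w_1}\circ\dots\circ F_{w_n}$, and call $K_w=F_w(K)$ an \emph{$n$-cell}. The
only $0$-cell is $K$. In the graph $\bG_n$, two distinct words of $V_n$ are joined
when their cells intersect. For $u\in\bR^{V_n}$ and $f\in L^p=L^p(K,m)$, set
\[
 \sE_p^{\bG_n}(u)=\sum_{\{v,w\}\text{ edge of }\bG_n}\abs{u(v)-u(w)}^p,
 \qquad M_nf(w)=8^n\int_{K_w}f\,dm .
\]
We write $f_K=\int_Kf\,dm$, $\operatorname{supp}_m[f]$ for the support of the measure
$f\,dm$, and $D_4$ for the symmetry group of the square.

\begin{theorem}[Murugan and Shimizu {\cite[Theorem 1.1]{MS25}}]\label{t:main}
For each $p\in(1,\infty)$ there is $\rho=\rho(p)\in(0,\infty)$ such that, with
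\begin{gather*}
 \abs{f}_{\sF_p}=\Bigl(\sup_{n\ge1}\rho^n\sE_p^{\bG_n}(M_nf)\Bigr)^{1/p},\qquad
 \norm{f}_{\sF_p}=\norm{f}_{L^p}+\abs{f}_{\sF_p},\\
 \sF_p=\{f\in L^p:\abs{f}_{\sF_p}<\infty\},
\end{gather*}
the following statements hold.
\begin{enumerate}[\rm(i)]
\item $\sF_p$ is a Banach space, and it is reflexive and separable.
\item \textup{(Regularity)} $\sF_p\cap\sC(K)$ is dense both in $\sF_p$ and in
 $(\sC(K),\norm{\cdot}_\infty)$.
\end{enumerate}
In addition, there are a functional $\sE_p\colon\sF_p\to[0,\infty)$ and a constant
$C\ge1$ with the properties below, in which $f,g,u$ range over $\sF_p$.
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item $\sE_p^{1/p}$ is a seminorm, and
 $C^{-1}\abs{f}_{\sF_p}\le\sE_p(f)^{1/p}\le C\abs{f}_{\sF_p}$.
\item \textup{(Uniform convexity)} This seminorm is uniformly convex.
\item \textup{(Lipschitz contractivity)} If $\varphi\colon\bR\to\bR$ is $1$-Lipschitz,
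 then $\varphi\circ f\in\sF_p$ and $\sE_p(\varphi\circ f)\le\sE_p(f)$.
\item \textup{(Spectral gap)} $\norm{f-f_K}_{L^p}^p\le C\sE_p(f)$, and $\sE_p$ vanishes
 exactly on the constants.
\item \textup{(Strong locality)} If $\operatorname{supp}_m[f]$ and
 $\operatorname{supp}_m[g-a]$ are disjoint for some $a\in\bR$, then
 $\sE_p(f+g+u)+\sE_p(u)=\sE_p(f+u)+\sE_p(g+u)$.
\item \textup{(Self-similarity)} Each $f\circ F_i$ lies in $\sF_p$, and
 $\sE_p(f)=\rho\sum_{i\in S}\sE_p(f\circ F_i)$. Moreover,
 \[
  \sF_p\cap\sC(K)=\{\phi\in\sC(K):\phi\circ F_i\in\sF_p\text{ for every }i\in S\}.
 \]
\item \textup{(Symmetry)} If $\Phi\in D_4$, then $f\circ\Phi\in\sF_p$ and
 $\sE_p(f\circ\Phi)=\sE_p(f)$.
\end{enumerate}
\end{theorem}

We also recover the fact that the supremum in $\abs{f}_{\sF_p}$ is comparable to the
lower limit; see Proposition \ref{p:comp}.

Let us review the earlier proofs. The case $p=2$ goes back to \cite{BB89,KZ92}, and
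Cao, Qiu and Wang \cite{CQW26} have a short analytic construction for that exponent.
Shimizu \cite{Shi24} and Kigami \cite{Kig23} treated $p$ above the Ahlfors regular
conformal dimension. These analytic constructions use that functions of finite energy
are continuous, which fails for the remaining exponents \cite{CCK24}.

The proof for all $p$ in \cite{MS25} starts from the modulus estimates of Bourdon and
Kleiner \cite{BK13}. It establishes a Loewner estimate for arbitrary connected sets,
and deduces a Poincar\'e inequality, an elliptic Harnack inequality and the existence
of H\"older cutoff functions. The energy is then obtained through a $\Gamma$-limit, a
comparison with Korevaar--Schoen energies, an unfolding argument and a fixed point
theorem. Murugan \cite{Mur26} has very recently extended the construction to all
generalized carpets, in every dimension. His Poincar\'e inequality uses the resistance
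and flow estimates of Anttila and Eriksson-Bique \cite{AE24}, the boundary decay of
$p$-harmonic potentials, and a recursion over scales. His construction of the
self-similar energy follows the approach of \cite{MS25}.

Our proof is confined to the plane, and it quotes no result from these papers. It has
three steps, which we describe together with the ideas they borrow.

\begin{enumerate}[(1)]
\item \emph{Crosses.} Given a function on $V_n$, we choose in each cell a horizontal
and a vertical crossing on which it varies little, and record its value where they
meet. A single further path links the cross of a cell to that of a neighbor or of a
child. This gives the upper resistance bound, weak monotonicity and the Poincar\'e
inequality together. The use of reflected, intersecting crossings is taken from
\cite[Lemma 4.4]{BK13}. Linking short curves across scales goes back to Heinonen and
Koskela \cite{HK98}, and the summation over cells to \cite{KZ92}. The resistance
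estimate that we reprove on the way is known \cite{BB90,BK13,AE24}.

\item \emph{An explicit energy.} We set $\sE_p(f)=\LIM_n\rho^nQ_n(f)$, where $Q_n$
compares $f$ on each $n$-cell with its mirror images from the adjacent cells and $\LIM$
is a Banach limit. Most of Theorem \ref{t:main} is then inherited from $Q_n$. Kajino
and Shimizu \cite{KS24} already construct energies as pointwise limits of
Korevaar--Schoen functionals, and the Banach limit plays the role of Kigami's averaging
\cite{Kig00}. Reflexivity is deduced from uniform convexity as in \cite{Shi24}. The
reflection and truncation at interfaces in \S\ref{s:ss} are adapted from
\cite{Hin13,MS25}; see also \cite[\S4.2]{Mur26}.

\item \emph{Halving the discontinuities.} We build interpolation operators that are
uniformly bounded on $\sF_p$ and lie within $1/4$ of bilinear interpolation as
operators on $L^\infty$. By Mazur's lemma, an arbitrarily small perturbation in $\sF_p$
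then halves the uniform distance from a function to $\sC(K)$. We iterate, as in the
usual proof of Tietze's theorem. Interpolation from corner values by means of the
side-to-side potential appears in \cite{BB90} and \cite[\S3]{CQW26}. Discrete
convolutions are combined with Mazur's lemma in \cite[\S7]{MS25}, where continuous
cutoff functions are already available. We have not compared this step with the proof
of regularity in \cite[Theorem 4.7]{Mur26}, and claim no priority over it.
\end{enumerate}

\subsection{Overview of the paper}

In \S\ref{s:prelim} we define $Q_n$ and the interpolation operators. In
\S\ref{s:discrete} we prove the discrete estimates. In \S\ref{s:energy} we define
$\sE_p$ and obtain all of Theorem \ref{t:main} except separability, (ii) and (viii).
Separability and (ii) are proved in \S\ref{s:reg}, and (viii) in \S\ref{s:ss}.

\medskip\noindent\textbf{Notation.} The exponent $p\in(1,\infty)$ is fixed. The letter
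$C$ denotes a positive constant that depends only on $p$ and may change from line to
line, and $a\asymp b$ means $C^{-1}a\le b\le Ca$. We write $\norm{\cdot}_q$ for the norm
of $L^q(K,m)$. Relations between measurable functions hold $m$-almost everywhere.

\section{Preliminaries}\label{s:prelim}

\subsection{Cells and reflection energies}

The measure $m$ has full support, is $D_4$-invariant, and satisfies
$M_nf(w)=\int_Kf\circ F_w\,dm$. Distinct $n$-cells overlap in a null set, so we may
identify $u\in\bR^{V_n}$ with the step function equal to $u(w)$ on $K_w$. Then $M_n$ is
a contraction of $L^p$, and $M_nf\to f$ in $L^p$ by the density of $\sC(K)$.

The cell $K_w$ contains the boundary of the square $F_w([0,1]^2)$, so we can speak of
its sides and corners. Let
\[
 T_n=K\cap\{x\le3^{-n}\},\qquad T_n'=K\cap\{x\ge1-3^{-n}\}
\]
be the left and right columns of $n$-cells. For $v,w\in V_n$ we write $v\sim w$ if
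$K_v$ and $K_w$ are distinct and share a side. By induction on $n$, the graph
$(V_n,\sim)$ is connected. If $v\sim w$, the reflection $\sigma_{vw}$ in the common side
exchanges $K_v$ and $K_w$ and preserves $m$ on their union.

\begin{definition}
The \emph{reflection energy} of $f\in L^p$ at level $n\ge0$ is
\[
 Q_n(f)=\sum_{v\sim w}8^n\int_{K_v}\abs{f-f\circ\sigma_{vw}}^p\,dm ,
\]
where the sum is over unordered pairs in $V_n$.
\end{definition}

For $u\in\bR^{V_n}$ we have $Q_n(u)=\sum_{v\sim w}\abs{u(v)-u(w)}^p$. Two $n$-cells that
meet only at a corner have a common $\sim$-neighbor, because the squares removed in the
construction of $K$ have disjoint closures. Therefore
\begin{equation}\label{e:graph}
 Q_n(u)\asymp\sE_p^{\bG_n}(u)\qquad\text{for }u\in\bR^{V_n}.
\end{equation}

\begin{lemma}\label{l:Q}
The functional $Q_n^{1/p}$ is a $D_4$-invariant seminorm on $L^p$ that vanishes on
constants. Furthermore:
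\begin{enumerate}[\rm(a)]
\item $Q_n(M_nf)\le Q_n(f)\le C8^n\norm{f}_p^p$;
\item $Q_n(\varphi\circ f)\le Q_n(f)$ if $\varphi$ is $1$-Lipschitz;
\item $Q_n(fg)^{1/p}\le Q_n(f)^{1/p}+Q_n(g)^{1/p}$ if $\abs f,\abs g\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mean of $f-f\circ\sigma_{vw}$ over $K_v$ is $M_nf(v)-M_nf(w)$, so the first bound in
(a) is Jensen's inequality. The second holds because a cell has at most four
$\sim$-neighbors. The rest follows from the definition and Minkowski's inequality.
\end{proof}

Sorting the pairs of $(k+n)$-cells according to the $k$-cells that contain them gives
\begin{equation}\label{e:split}
 Q_{k+n}(f)=\sum_{w\in V_k}Q_n(f\circ F_w)+J_{k,n}(f),
\end{equation}
where the \emph{interface term} $J_{k,n}(f)\ge0$ is the contribution of the pairs that
lie in two different $k$-cells.

\subsection{Interpolation from the corners}

\begin{definition}
A \emph{profile} is a measurable function $h\colon K\to[0,1]$ such that
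\[
 h(x,1-y)=h(x,y),\qquad h(1-x,y)=1-h(x,y).
\]
\end{definition}

The basic example is $\xi(x,y)=x$. Any measurable $u\colon K\to[0,1]$ yields a profile
$u^\sharp$, the average of the four functions
\[
 u(x,y),\quad u(x,1-y),\quad 1-u(1-x,y),\quad 1-u(1-x,1-y).
\]
By convexity, passing from $u$ to $u^\sharp$ increases neither $Q_n(u)$ nor
$\norm{u-\xi}_\infty$. It also preserves the pair of conditions $u=0$ on $T_n$ and $u=1$
on $T_n'$.

Given a profile $h$, put $h^{(0)}=1-h$, $h^{(1)}=h$ and
\[
 \psi^h_{ab}(x,y)=h^{(a)}(x,y)\,h^{(b)}(y,x),\qquad a,b\in\{0,1\}.
\]
These four functions are nonnegative and add up to $1$. Let $f\in L^p$ and $k\ge1$. For
a corner $z$ of a $k$-cell, let $\bar f_k(z)$ be the average of $M_kf(v)$ over those
$v\in V_k$ with $z\in K_v$. Define a linear operator $I_k^h$ by
\[
 (I_k^hf)\circ F_w=\sum_{a,b\in\{0,1\}}\bar f_k\bigl(F_w(a,b)\bigr)\,\psi^h_{ab},
 \qquad w\in V_k .
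\]
By construction,
\begin{equation}\label{e:convex}
 \text{on $K_w$, the values of $I^h_kf$ lie in the convex hull of }
 \{M_kf(v):K_v\cap K_w\ne\emptyset\}.
\end{equation}
The operator $I_k^\xi$ is ordinary bilinear interpolation of the corner values, so
$I_k^\xi f\in\sC(K)$.

\begin{lemma}\label{l:interp}
Let $k,n\ge1$, and let $h$ be a profile that vanishes on $T_n$. For every $f\in L^p$,
\[
 J_{k,n}(I_k^hf)=0\qquad\text{and}\qquad Q_{k+n}(I_k^hf)\le C\,Q_k(f)\,Q_n(h).
\]
\end{lemma}
\begin{proof}
Suppose that the $k$-cell $K_w$ is immediately to the right of the $k$-cell $K_v$. Let
$z_0$ and $z_1$ be the lower and upper ends of their common side. For $(x,y)\in T_n$ we
have $h(x,y)=0$, $h(1-x,y)=1$ and $h(y,1-x)=h(y,x)$. Hence
\[
 (I_k^hf)\bigl(F_w(x,y)\bigr)=\sum_{b}\bar f_k(z_b)\,h^{(b)}(y,x)
 =(I_k^hf)\bigl(F_v(1-x,y)\bigr).
\]
So $I_k^hf$ is $\sigma_{vw}$-invariant on the $(k+n)$-cells along this side. Horizontal
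sides are treated by exchanging $x$ and $y$. This proves the first claim.

Next, write
\[
 (I_k^hf)\circ F_w-M_kf(w)
 =\sum_{a,b}\bigl(\bar f_k(F_w(a,b))-M_kf(w)\bigr)\psi^h_{ab}.
\]
Lemma \ref{l:Q}(c) gives $Q_n(\psi^h_{ab})\le2^pQ_n(h)$, and therefore
\[
 Q_n\bigl((I_k^hf)\circ F_w\bigr)
 \le C\,Q_n(h)\sum_{v\in V_k:\,K_v\cap K_w\ne\emptyset}\abs{M_kf(v)-M_kf(w)}^p .
\]
Sum over $w$, and use \eqref{e:split}, \eqref{e:graph} and Lemma \ref{l:Q}(a).
\end{proof}

\section{Discrete Poincar\'e inequality via crossings}\label{s:discrete}

Set $R_0=1$, and define the side-to-side resistance $R_n$ for $n\ge1$ by
\[
 R_n^{-1}=\min\{Q_n(u):u\in\bR^{V_n},\ u=0\text{ on }T_n,\ u=1\text{ on }T_n'\}.
\]
The minimum is positive because $(V_n,\sim)$ is connected. Truncating a minimizer to
$[0,1]$ and applying $\sharp$, we obtain a minimizer $h_n$ that is a profile.

The following theorem contains all the discrete information that we need.

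\begin{theorem}\label{t:discrete}
There is $\rho\in(0,\infty)$ such that $R_n\asymp\rho^n$. For $n\ge1$, $0\le k\le n$ and
$u\in\bR^{V_n}$,
\begin{align}
 \rho^kQ_k(u)&\le C\rho^nQ_n(u),\label{e:wm}\\
 \norm{u-u_K}_p^p&\le C\rho^nQ_n(u),\label{e:pi}\\
 (8\rho)^k\int_{T_k}\abs u^p\,dm&\le C\rho^nQ_n(u)
 \qquad\text{if $u=0$ on $T_n$.}\label{e:bdry}
\end{align}
\end{theorem}

\subsection{Short crossings}

Fix $n\ge1$. A \emph{path} is a sequence of $n$-cells in which consecutive cells share a
side. For $0\le k\le n$, a \emph{horizontal $k$-strip} is a union of one, two or three
$k$-cells placed side by side in a row. A \emph{crossing} of it is a path inside the
strip that joins its left side to its right side. Vertical strips and their crossings
are defined in the same way. A single cell is a strip of both kinds. A crossing of a
strip contains a crossing, in the same direction, of each $k$-cell of the strip.

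We use one standard fact of plane topology:
\begin{equation}\label{e:plane}
 \text{a horizontal and a vertical crossing of the same cell share an $n$-cell.}
\end{equation}
Indeed, the polygonal lines through the centers of their squares join the two pairs of
opposite sides of a square, so they intersect. They run along the edges of a square
lattice, so they have a common vertex.

For $\omega\colon V_n\to[0,\infty)$ and a path $\gamma$, let $\omega(\gamma)$ be the sum
of $\omega$ over the cells that $\gamma$ visits.

\begin{lemma}\label{l:short}
For every $\omega\colon V_n\to[0,\infty)$, each horizontal or vertical $k$-strip $P$ has
a crossing $\gamma$ with
\[
 \omega(\gamma)^p\le C R_{n-k}\sum_{v\in V_n:\,K_v\subset P}\omega(v)^p .
\]
\end{lemma}
\begin{proof}
By symmetry we may assume that $P$ is horizontal. If $k=n$, take $\gamma=P$. Now let
$k<n$.

Suppose first that $P$ is a single cell, and identify its $n$-cells with $V_{n-k}$. Put
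$d=0$ on the left column. For any other $v$, let $d(v)$ be the least value of
$\omega(\gamma)$ over the paths in $P$ from the left column to $v$. Then
$\abs{d(v)-d(v')}\le\omega(v)+\omega(v')$ whenever $v\sim v'$. Let $\ell$ be the minimum
of $d$ on the right column, so that $\ell=\omega(\gamma)$ for some crossing $\gamma$.
The function $\min(d,\ell)$ equals $0$ on the left column and $\ell$ on the right
column. Hence
\[
 \ell^p\le R_{n-k}\,Q_{n-k}\bigl(\min(d,\ell)\bigr)
 \le CR_{n-k}\sum_{K_v\subset P}\omega(v)^p .
\]

If $P$ has two or three cells, fold it onto its first cell by reflecting in the interior
sides. For an $n$-cell $v$ of the first cell, let $\tilde\omega(v)$ be the sum of
$\omega$ over the preimages of $v$. Then
$\sum\tilde\omega^p\le3^{p-1}\sum_{K_v\subset P}\omega(v)^p$. Apply the previous case to
$\tilde\omega$ to get a crossing $\tilde\gamma$ of the first cell. This crossing and its
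successive mirror images join end to end. They form a crossing $\gamma$ of $P$ with
$\omega(\gamma)=\tilde\omega(\tilde\gamma)$.
\end{proof}

\subsection{Comparing cells through their crosses}

The next lemma provides a substitute for the averages $M_ku$.

\begin{lemma}\label{l:cross}
For each $u\in\bR^{V_n}$ there are functions $c_k\in\bR^{V_k}$, $0\le k\le n$, with
$c_n=u$ and the following properties.
\begin{enumerate}[\rm(a)]
\item $Q_k(c_k)\le CR_{n-k}Q_n(u)$.
\item $8^k\norm{c_{k+1}-c_k}_p^p\le C(R_{n-k}+R_{n-k-1})Q_n(u)$ for $k<n$.
\item If $u$ equals a constant $a$ on $T_n$, then
 $8^k\int_{T_k}\abs{c_k-a}^p\,dm\le CR_{n-k}Q_n(u)$. The same holds with $T_n',T_k'$ in
 place of $T_n,T_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in V_n$ and $w\in V_k$ put
\[
 \omega(v)=\max_{v'\sim v}\abs{u(v)-u(v')},\qquad
 e(w)=\sum_{v\in V_n:\,K_v\subset K_w}\omega(v)^p .
\]
Then $\sum_{w\in V_k}e(w)\le2Q_n(u)$, and the oscillation of $u$ along a path $\gamma$ is
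at most $\omega(\gamma)$. In every strip, fix a crossing given by Lemma \ref{l:short}.

For $w\in V_k$, let the \emph{cross} $X_w$ be the union of the chosen horizontal and
vertical crossings of $K_w$. By \eqref{e:plane} they have a common $n$-cell. Let
$c_k(w)$ be the value of $u$ on one such cell. Then $c_n=u$, and
\begin{equation}\label{e:osc}
 \abs{u-c_k(w)}^p\le CR_{n-k}\,e(w)\qquad\text{on }X_w .
\end{equation}

(a) Let $w\sim w'$ in $V_k$. By \eqref{e:plane}, the chosen crossing of the strip
$K_w\cup K_{w'}$ meets both $X_w$ and $X_{w'}$. Lemma \ref{l:short} and \eqref{e:osc}
give
\[
 \abs{c_k(w)-c_k(w')}^p\le CR_{n-k}\bigl(e(w)+e(w')\bigr).
\]
Sum over all such pairs.

(b) Let $w\in V_k$ and $i\in S$. The cell $K_{wi}$ belongs to a strip of three
$(k+1)$-cells that runs along one side of $K_w$, inside $K_w$. The chosen crossing of
this strip meets $X_{wi}$. It is also a crossing of $K_w$, so it meets $X_w$. Thus
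\[
 \abs{c_{k+1}(wi)-c_k(w)}^p\le C(R_{n-k}+R_{n-k-1})\,e(w).
\]
Sum over $w$ and $i$.

(c) If $K_w\subset T_k$, then $X_w$ contains an $n$-cell of $T_n$. So \eqref{e:osc} gives
$\abs{c_k(w)-a}^p\le CR_{n-k}e(w)$. Sum over these $w$. The right column is treated in
the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:discrete}]
Let $k,l\ge1$. The function $I_k^{h_l}h_k$ belongs to $\bR^{V_{k+l}}$. On $T_{k+l}$ it
involves only corner values taken on the line $x=0$, and these are $0$. Likewise it
equals $1$ on $T'_{k+l}$. Lemma \ref{l:interp} therefore gives
\[
 R_{k+l}^{-1}\le CR_k^{-1}R_l^{-1}.
\]
For the opposite bound, apply Lemma \ref{l:cross} to $u=h_{k+l}$. Let $\tilde c$ be
obtained from $c_k$ by resetting its values to $0$ on $T_k$ and to $1$ on $T_k'$. By
Lemma \ref{l:Q}(a) and Lemma \ref{l:cross}(a),(c),
\[
 R_k^{-1}\le Q_k(\tilde c)\le CQ_k(c_k)+C8^k\norm{\tilde c-c_k}_p^p
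 \le CR_lR_{k+l}^{-1}.
\]
So, for a suitable $C$, the sequence $CR_n$ is submultiplicative and $R_n/C$ is
supermultiplicative. By Fekete's lemma, $\rho=\lim R_n^{1/n}$ exists and equals both
$\inf_n(CR_n)^{1/n}$ and $\sup_n(R_n/C)^{1/n}$. Hence $0<\rho<\infty$ and
$R_n\asymp\rho^n$. Testing with the function that is affine in the column index gives
$R_n^{-1}\le8^n(3^n-1)^{-p}$, so
\[
 8\rho\ge3^p>1 .
\]

Now let $u\in\bR^{V_n}$ be arbitrary, and take $c_k$ from Lemma \ref{l:cross}. Part (b)
of that lemma reads $\norm{c_{j+1}-c_j}_p^p\le C(8\rho)^{-j}\rho^nQ_n(u)$. Take $p$-th
roots and sum the geometric series over $k\le j<n$. The result is
\begin{equation}\label{e:tele}
 (8\rho)^k\norm{u-c_k}_p^p\le C\rho^nQ_n(u).
\end{equation}
Since $Q_k(u)\le CQ_k(c_k)+C8^k\norm{u-c_k}_p^p$, the bound \eqref{e:wm} follows from
\eqref{e:tele} and Lemma \ref{l:cross}(a). Since $c_0$ is constant, we have
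$\norm{u-u_K}_p\le2\norm{u-c_0}_p$, which gives \eqref{e:pi}. Finally, \eqref{e:bdry}
follows from \eqref{e:tele} and Lemma \ref{l:cross}(c) with $a=0$.
\end{proof}

\section{Sobolev space and \texorpdfstring{$p$}{p}-energy}\label{s:energy}

From now on $\rho$ is the constant of Theorem \ref{t:discrete}, and $\sF_p$ is defined
with this $\rho$. We first express its seminorm through the reflection energies.

\begin{prop}\label{p:comp}
For every $f\in L^p$, with the value $\infty$ allowed,
\[
 \abs f_{\sF_p}^p\asymp\liminf_{n\to\infty}\rho^n\sE_p^{\bG_n}(M_nf)
 \asymp\sup_n\rho^nQ_n(f)\asymp\liminf_{n\to\infty}\rho^nQ_n(f).
\]
\end{prop}
\begin{proof}
Apply \eqref{e:wm} to $M_nf$ and let $n\to\infty$. As $Q_k$ is continuous on $L^p$, we
get
\[
 \sup_k\rho^kQ_k(f)\le C\liminf_{n\to\infty}\rho^nQ_n(M_nf).
\]
Combine this with $\sE_p^{\bG_n}(M_nf)\asymp Q_n(M_nf)\le Q_n(f)$.
\end{proof}

Fix a Banach limit $\LIM$. This is a shift-invariant linear functional on bounded real
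sequences whose value lies between the lower and the upper limit. It exists by the
Hahn--Banach theorem.

\begin{definition}
For $f\in\sF_p$, let $\displaystyle\sE_p(f)=\LIM_{n\to\infty}\rho^nQ_n(f)$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{t:main}, except separability, \textup{(ii)} and
\textup{(viii)}]
\leavevmode

(iii) The functional $\sE_p$ is nonnegative and convex, and
$\sE_p(tf)=\abs t^p\sE_p(f)$. So $\sE_p^{1/p}$ is the Minkowski functional of the
symmetric convex set $\{\sE_p\le1\}$, and is a seminorm. It is comparable to
$\abs\cdot_{\sF_p}$ by Proposition \ref{p:comp}.

(v), (ix) These follow from Lemma \ref{l:Q} and Proposition \ref{p:comp}.

(vi) By \eqref{e:pi} and Lemma \ref{l:Q}(a), $\norm{M_nf-f_K}_p^p\le C\rho^nQ_n(f)$.
Apply $\LIM$ to both sides. Constants have zero energy because each $Q_n$ vanishes on
them.

(vii) The two supports are compact, so the distance between them is positive. For large
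$n$ and each pair $v\sim w$ in $V_n$, one of $f$ and $g$ is therefore constant on
$K_v\cup K_w$. The required identity then holds for each term of $Q_n$, and so for
$\sE_p$.

(iv) For each $\eta>0$ there is $C_\eta>0$ such that, for all $a,b\in\bR$,
\[
 \abs{a-b}^p\le\eta\bigl(\abs a^p+\abs b^p\bigr)
 +C_\eta\Bigl(\abs a^p+\abs b^p-2\Bigl|\frac{a+b}2\Bigr|^p\Bigr).
\]
Indeed, both sides are homogeneous, and the last bracket is nonnegative. By strict
convexity it is bounded away from zero on the compact set
$\{\abs a^p+\abs b^p=1,\ \abs{a-b}^p\ge\eta\}$. The inequality passes to integrals, sums
and $\LIM$. Let $N$ be either $\sE_p$ or $\norm\cdot_p^p+\sE_p$. If $N(f),N(g)\le1$, we
obtain
\[
 N(f-g)\le2\eta+2C_\eta\Bigl(1-N\Bigl(\frac{f+g}2\Bigr)\Bigr).
\]
Thus $N(f-g)\ge4\eta$ forces $N((f+g)/2)\le1-\eta/C_\eta$. This says that $N^{1/p}$ is
uniformly convex.

(i) The functional $\abs\cdot_{\sF_p}$ is a supremum of continuous seminorms, so it is
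lower semicontinuous on $L^p$. A Cauchy sequence $(f_j)$ in $\sF_p$ has a limit $f$ in
$L^p$, and $\abs{f-f_j}_{\sF_p}\le\liminf_l\abs{f_l-f_j}_{\sF_p}\to0$. Hence $\sF_p$ is
complete. The norm $(\norm\cdot_p^p+\sE_p)^{1/p}$ is equivalent to $\norm\cdot_{\sF_p}$
and is uniformly convex. A uniformly convex Banach space is reflexive by the
Milman--Pettis theorem (see \cite{Meg}), so $\sF_p$ is reflexive.
\end{proof}

\section{Regularity}\label{s:reg}

Both density statements in Theorem \ref{t:main}(ii) will follow from the next result.

\begin{theorem}\label{t:reg}
Let $t,\eta>0$, and suppose that $f\in\sF_p$ and $g\in\sC(K)$ satisfy
$\norm{f-g}_\infty\le t$. Then there is $f_*\in\sF_p\cap\sC(K)$ with
$\norm{f_*-f}_{\sF_p}\le\eta$ and $\norm{f_*-g}_\infty\le2t$.
\end{theorem}

\subsection{An almost bilinear approximation}

We need one profile of finite energy that is uniformly close to $\xi$. It does not have
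to be continuous, and the size of its energy is irrelevant.

\begin{lemma}\label{l:profile}
There is a profile $h\in\sF_p$ that vanishes on $T_4$ and satisfies
$\norm{h-\xi}_\infty\le1/16$.
\end{lemma}
\begin{proof}
Let $\delta=3^{-4}$. Define $s(x,y)$ to be $0$ for $x\le2\delta$, to be $1$ for
$x\ge1-2\delta$, and to be $x$ otherwise. Put $u_n=I_4^{h_n}s\in\bR^{V_{n+4}}$. We have
$\abs{s-\xi}\le2\delta$, and $\xi$ varies by at most $2\delta$ on the union of two
intersecting $4$-cells. So \eqref{e:convex} gives
\begin{equation}\label{e:un}
 0\le u_n\le1,\qquad\abs{u_n-\xi}\le4\delta<\tfrac1{16},\qquad
 u_n=0\text{ on }T_4,\qquad u_n=1\text{ on }T_4' .
\end{equation}
By \eqref{e:wm} and Lemma \ref{l:interp}, for $k\le n+4$,
\[
 \rho^kQ_k(u_n)\le C\rho^{n+4}Q_{n+4}(u_n)\le C\rho^{n+4}Q_4(s)R_n^{-1}\le C .
\]
Let $u$ be a weak limit in $L^p$ of a subsequence of $(u_n)$. The conditions
\eqref{e:un}, and the condition $\rho^kQ_k\le C$ for each fixed $k$, define closed convex
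subsets of $L^p$. So they all hold for $u$. Take $h=u^\sharp$, which lies in $\sF_p$ by
Proposition \ref{p:comp}.
\end{proof}

Fix this $h$, and put $A_k=I_k^h$ and $B_k=I_k^\xi$ for $k\ge1$. By \eqref{e:convex},
both operators are contractions of $L^\infty$. The range of $A_k$ is finite-dimensional
and consists of bounded functions.

\begin{lemma}\label{l:approx}
\leavevmode
\begin{enumerate}[\rm(a)]
\item $\norm{A_kf-B_kf}_\infty\le\frac14\norm f_\infty$ for $f\in L^\infty$.
\item $\norm{A_kg-g}_\infty\to0$ for $g\in\sC(K)$.
\item $A_k$ maps $L^p$ into $\sF_p$. For every $f\in\sF_p$ and $k_0\ge1$, the function
 $f$ lies in the $\sF_p$-closure of the convex hull of $\{A_kf:k\ge k_0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Changing one factor of $\psi^h_{ab}$ at a time gives
$\sum_{a,b}\abs{\psi^h_{ab}-\psi^\xi_{ab}}\le4\norm{h-\xi}_\infty\le\frac14$. The corner
values are bounded by $\norm f_\infty$.

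(b) Use \eqref{e:convex} and the uniform continuity of $g$.

(c) For $n\ge4$ the profile $h$ vanishes on $T_n$, so Lemma \ref{l:interp} gives
\[
 \rho^{k+n}Q_{k+n}(A_kf)\le C\,\rho^kQ_k(f)\cdot\rho^nQ_n(h).
\]
Let $n\to\infty$. By Proposition \ref{p:comp},
$\abs{A_kf}^p_{\sF_p}\le C\rho^kQ_k(f)<\infty$ for all $f\in L^p$. Also
$\norm{A_kf}_p\le C\norm f_p$ by \eqref{e:convex}. Together with (b) and the density of
$\sC(K)$ in $L^p$, this shows that $A_kf\to f$ in $L^p$.

If $f\in\sF_p$, these bounds show that $(A_kf)_k$ is bounded in the reflexive space
$\sF_p$. So a subsequence converges weakly in $\sF_p$, and the limit must be $f$. By
Mazur's lemma, a closed convex set is weakly closed, and the claim follows.
\end{proof}

\subsection{Removing the discontinuities}

\begin{proof}[Proof of Theorem \ref{t:reg}]
The functions $g+B_k(f-g)$ are continuous and lie within uniform distance $t$ of $g$.
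Moreover,
\[
 A_kf-\bigl(g+B_k(f-g)\bigr)=(A_kg-g)+(A_k-B_k)(f-g).
\]
By Lemma \ref{l:approx}(a),(b), there is $k_0$ such that the right side has
$L^\infty$-norm at most $t/2$ for all $k\ge k_0$. By Lemma \ref{l:approx}(c), some finite
convex combination $f'=\sum_{k\ge k_0}\lambda_kA_kf$ lies within $\eta/2$ of $f$ in
$\sF_p$. With the same weights, put $g'=g+\sum_k\lambda_kB_k(f-g)$. Then $f'\in\sF_p$,
$g'\in\sC(K)$, and
\[
 \norm{f'-f}_{\sF_p}\le\eta/2,\qquad\norm{g'-g}_\infty\le t,\qquad
 \norm{f'-g'}_\infty\le t/2 .
\]
Repeat this step with $(f',g',t/2,\eta/2)$ in place of $(f,g,t,\eta)$, and so on. We
obtain $f_j\in\sF_p$ and $g_j\in\sC(K)$ with $f_0=f$, $g_0=g$ and
\[
 \norm{f_{j+1}-f_j}_{\sF_p}\le2^{-j-1}\eta,\qquad
 \norm{g_{j+1}-g_j}_\infty\le2^{-j}t,\qquad\norm{f_j-g_j}_\infty\le2^{-j}t .
\]
So $(f_j)$ converges in $\sF_p$, $(g_j)$ converges in $\sC(K)$, and the two limits agree
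almost everywhere. This common limit is the required $f_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(ii)} and of separability]
By Lemma \ref{l:approx}(c), the ranges of the operators $A_k$ span a dense subspace of
$\sF_p$. Hence $\sF_p$ is separable and its bounded elements are dense. Theorem
\ref{t:reg} with $g=0$ approximates each bounded element, in the norm of $\sF_p$, by
elements of $\sF_p\cap\sC(K)$.

Given $g\in\sC(K)$ and $t>0$, choose $k$ with $\norm{A_kg-g}_\infty\le t$. Theorem
\ref{t:reg} with $f=A_kg$ yields $f_*\in\sF_p\cap\sC(K)$ with
$\norm{f_*-g}_\infty\le2t$.
\end{proof}

\section{Self-similarity}\label{s:ss}

By \eqref{e:split}, every $f\in L^p$ satisfies
\begin{equation}\label{e:ss}
 \rho^{n+1}Q_{n+1}(f)=\rho\sum_{i\in S}\rho^nQ_n(f\circ F_i)+\rho^{n+1}J_{1,n}(f).
\end{equation}
It remains to control the last term.

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(viii)}]
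Let $f\in\sF_p$. Then each $f\circ F_i$ lies in $\sF_p$, by \eqref{e:ss} and Proposition
\ref{p:comp}. The formula
\[
 \nu(f)=\limsup_{n\to\infty}\bigl(\rho^{n+1}J_{1,n}(f)\bigr)^{1/p}
\]
defines a seminorm on $\sF_p$ with $\nu\le C\abs\cdot_{\sF_p}$. Cells that lie in
different $1$-cells also lie in different $k$-cells. So Lemma \ref{l:interp} gives
$J_{1,k+n-1}(A_kf)\le J_{k,n}(A_kf)=0$ for $n\ge4$. Thus $\nu(A_kf)=0$ for all $k$, and
$\nu(f)=0$ by Lemma \ref{l:approx}(c). Applying $\LIM$ to \eqref{e:ss} and using its
shift invariance, we get $\sE_p(f)=\rho\sum_i\sE_p(f\circ F_i)$.

Conversely, let $f\in\sC(K)$ satisfy $f\circ F_i\in\sF_p$ for all $i$. By \eqref{e:ss}
and Proposition \ref{p:comp}, to prove $f\in\sF_p$ it suffices to bound
$\rho^nJ_{1,n}(f)$ uniformly in $n$. We treat a $1$-cell $K_j$ immediately to the right
of a $1$-cell $K_i$; for the other pairs, exchange $x$ and $y$. The contribution of their
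common side to $\rho^nJ_{1,n}(f)$ is
\[
 (8\rho)^n\int_{T_n}\abs g^p\,dm,\qquad\text{where }
 g(x,y)=f\bigl(F_j(x,y)\bigr)-f\bigl(F_i(1-x,y)\bigr).
\]
The function $g$ is continuous, vanishes on $\{x=0\}$, and belongs to $\sF_p$ by (ix).
For $\varepsilon>0$, the function $g_\varepsilon=(\abs g-\varepsilon)^+$ therefore
vanishes on $T_l$ for all large $l$, and so does $M_lg_\varepsilon$. For such $l\ge n$,
\eqref{e:bdry} and Lemma \ref{l:Q}(a),(b) give
\[
 (8\rho)^n\int_{T_n}\abs{M_lg_\varepsilon}^p\,dm\le C\rho^lQ_l(M_lg_\varepsilon)
 \le C\rho^lQ_l(g)\le C\abs g_{\sF_p}^p .
\]
Letting $l\to\infty$ and then $\varepsilon\downarrow0$ gives the required bound. All
parts of Theorem \ref{t:main} are now proved.
\end{proof}

\section{Final remarks and an open problem}

The fact \eqref{e:plane} enters only in Lemma \ref{l:cross}. It fails in higher
dimensions, so our argument does not recover the general theorem of \cite{Mur26}. We have
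also not revisited the further results of \cite{MS25} on energy measures,
Korevaar--Schoen spaces and conformal dimension.

Our proof does not decide whether the Banach limit is needed.

\begin{problem}
Does $\rho^nQ_n(f)$ converge for every $f\in\sF_p$?
\end{problem}

\end{document}
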